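\documentclass[oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[A short proof of blow-up in the Chandrasekhar theory]{A short proof of the blow-up of neutron stars\\ in the Chandrasekhar theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{49J40}
\keywords{Chandrasekhar limit, Lane--Emden solution, mass concentration, minimizers, sliding localization}

\begin{abstract}
We give a short proof of Nguyen's theorems on the Chandrasekhar functional, with or without an attractive external potential: minimizers exist below the critical coupling, and they collapse to the Lane--Emden profile as the coupling increases to that value. Compactness comes from averaging over the position of a ball, which localizes the sharp bound on the gravitational energy without changing its constant. The proof uses neither the concentration-compactness alternative nor the Euler--Lagrange equation.
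\end{abstract}

\maketitle

\section{Introduction}

The pressure of a relativistic Fermi gas can support a star against its own gravity only up to a certain mass, as Chandrasekhar discovered \cite{Ch}. This paper is about the shape of the star just below that threshold, in the semi-classical description.

By a \emph{density} we mean a function $0\le\rho\in L^1\cap L^{4/3}(\R^3)$, and we call $\int\rho$ its \emph{mass}. The Chandrasekhar energy with coupling $\tau>0$ and external potential $V$ is
\[
\cE_\tau(\rho)=\int j_m(\rho)-\tau D(\rho)+\int V\rho,
\qquad
E_\tau(1)=\inf\Big\{\cE_\tau(\rho):\ \rho\text{ a density},\ \int\rho=1\Big\}.
\]
The gravitational term is $D(\rho)=D(\rho,\rho)$, where
\[
D(f,g)=\frac12\iint_{\R^3\times\R^3}\frac{f(x)g(y)}{|x-y|}\dd x\dd y .
\]
For a fixed particle mass $m>0$ and spin number $q\ge1$, the kinetic energy density is
\[
j_m(t)=\frac{q}{(2\pi)^3}\int_{|p|<\eta(t)}\sqrt{|p|^2+m^2}\dd p=\int_0^t\sqrt{\eta(u)^2+m^2}\dd u,
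\qquad \eta(t)=\Big(\frac{6\pi^2t}{q}\Big)^{1/3}.
\]
We write $\cE_\tau^\infty$ for the functional with $V\equiv0$. Lieb and Yau \cite{LY} derived it from many-body quantum mechanics, following earlier work of Lieb and Thirring \cite{LT}.

At high density, $j_m(t)$ behaves like $K_{\rm cl}t^{4/3}$ with $K_{\rm cl}=\frac34(6\pi^2/q)^{1/3}$. Stability is therefore governed by the best constant $\sigma_f$ in the Hardy--Littlewood--Sobolev type inequality
\begin{equation}\label{HLS}
D(\rho)\le\Big(\int\rho\Big)^{2/3}T(\rho),\qquad T(\rho):=\sigma_f\int\rho^{4/3},
\end{equation}
and the critical coupling is $\tau_c=K_{\rm cl}/\sigma_f$.

The equality cases of \eqref{HLS} are classical; see \cite[Appendix A]{LO}, and \cite[Theorem 3.9]{LL} for the reduction to radial functions. There is a radial, non-increasing, compactly supported density $Q$ with
\begin{equation}\label{Q}
\int Q=T(Q)=D(Q)=1,
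\end{equation}
and the non-zero optimizers are exactly the functions $c\,Q(\ell(x-y))$ with $c,\ell>0$ and $y\in\R^3$. In particular, \emph{every density satisfying \eqref{Q} is a translate of $Q$}. This $Q$ is the Lane--Emden solution of order $3$, namely $\frac43\sigma_fQ^{1/3}=[\,|\cdot|^{-1}\star Q-\frac23\,]_+$. The description of the optimizers, which is needed to state the blow-up theorem, is the only result beyond textbook analysis that we use.

The two theorems below are due to Nguyen \cite{Ng1}. The first concerns existence.

\begin{theorem}[Existence of minimizers]\label{thm1}
Let $V$ satisfy
\begin{itemize}
\item[$(V_1)$] $V\le0$ and $V\in L^4(\R^3)+L^\infty(\R^3)$;
\item[$(V_2)$] the set $\{|V|>\delta\}$ has finite measure for every $\delta>0$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] For $\tau>\tau_c$, we have $E_\tau(1)=-\infty$.
\item[(ii)] For $\tau=\tau_c$, we have $E_\tau(1)=\operatorname{ess\,inf}V$, and the infimum is not attained.
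\item[(iii)] For $0<\tau<\tau_c$, the infimum $E_\tau(1)$ is attained.
\end{itemize}
\end{theorem}

The statement in \cite{Ng1} has $V<0$, and its proof relies on the case $V\equiv0$, which goes back to \cite{AB,LY}. Here the two cases are proved together.

For the blow-up we take either $V\equiv0$ or
\begin{equation}\label{V}
V(x)=-\sum_{i=1}^M\frac{z_i}{|x-x_i|^{s_i}},\qquad z_i>0,\quad 0<s_i<\frac34,
\end{equation}
with distinct points $x_i\in\R^3$. Both choices satisfy $(V_1)$--$(V_2)$. The strongest singularities of \eqref{V} are described by
\[
s=\max_i s_i,\qquad z=\max\{z_i:s_i=s\},\qquad \cZ=\{x_i:s_i=s,\ z_i=z\}.
\]

\begin{theorem}[Blow-up of minimizers]\label{thm2}
Let $\tau_n\uparrow\tau_c$, and let $\rho_n$ be a minimizer for $E_{\tau_n}(1)$.
\begin{itemize}
\item[(i)] Let $V\equiv0$, and put
\[
\epsilon_n=(\tau_c-\tau_n)^{1/2},\qquad \lambda_\infty=\frac34m\Big(\frac1{K_{\rm cl}}\int Q^{2/3}\Big)^{1/2}.
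\]
There are points $y_n\in\R^3$ such that
\[
\epsilon_n^3\rho_n(\epsilon_nx+y_n)\to\lambda_\infty^3Q(\lambda_\infty x)\quad\text{strongly in }L^1\cap L^{4/3}(\R^3).
\]
\item[(ii)] Let $V$ be given by \eqref{V}, and put
\[
\epsilon_n=(\tau_c-\tau_n)^{\frac1{1-s}},\qquad \lambda_s=\Big(sz\int\frac{Q(x)}{|x|^s}\dd x\Big)^{\frac1{1-s}}.
\]
There is a point $x_k\in\cZ$ such that, along a subsequence,
\[
\epsilon_n^3\rho_n(\epsilon_nx+x_k)\to\lambda_s^3Q(\lambda_sx)\quad\text{strongly in }L^1\cap L^{4/3}(\R^3).
\]
No subsequence is needed if $\cZ$ consists of one point.
\end{itemize}
In cases {\rm(i)} and {\rm(ii)} respectively, the energy satisfies
\begin{equation}\label{asymp}
\lim_{\tau\uparrow\tau_c}\frac{E_\tau(1)}{(\tau_c-\tau)^{1/2}}=2\lambda_\infty,
\qquad
\lim_{\tau\uparrow\tau_c}\frac{E_\tau(1)}{(\tau_c-\tau)^{\frac s{s-1}}}=\Big(1-\frac1s\Big)\lambda_s .
\end{equation}
\end{theorem}

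In \cite{Ng1}, Theorem \ref{thm1} is proved by the concentration-compactness method of Lions \cite{Li}, with strict binding deduced from the compact support of minimizers. Theorem \ref{thm2} is proved there by establishing two-sided bounds on $E_{\tau_n}(1)$ and $D(\rho_n)$, controlling the Lagrange multiplier, and passing to the limit in the Euler--Lagrange equation. A later paper of Nguyen on the Hartree--Fock--Bogoliubov model \cite{Ng2} replaces the equation by the exclusion of vanishing and of dichotomy, and notes that this also treats approximate Chandrasekhar minimizers when $V\equiv0$. For translation-invariant functionals of subcritical growth, Rein \cite{Re} gave a direct compactness proof. He first finds a ball containing some positive mass, and then recovers the rest by a splitting and scaling argument.

Our proof rests on the following local version of \eqref{HLS}, valid for densities of mass at most one:
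\begin{equation}\label{local}
D(\rho)\le M_L(\rho)^{2/3}\,T(\rho)+\frac1L,\qquad M_L(\rho):=\max_{y\in\R^3}\int_{|x-y|<L}\rho(x)\dd x,\quad L>0.
\end{equation}
Its constant is still the sharp one. Hence a near-optimizer of \eqref{HLS} has nearly \emph{all} of its mass in one ball, and there are no alternatives to exclude. We apply this to $\rho_n$ rescaled so that $T=1$, which requires no prior knowledge of the blow-up rate. The rate, the location and the energy are then read off from one scalar inequality. For existence, a second average over translations gives strict binding for general densities, with no information on their supports.

Several ingredients are borrowed. Localizing a Coulomb interaction by averaging over translates of a region is the sliding method of Conlon, Lieb and Yau \cite{CLY} and Graf and Schenker \cite{GS}. Averaging over cuts to cancel the factor $|x-y|^{-1}$ is also used by Frank, Killip and Nam \cite{FKN}. The use of the concentration function $M_L$, and of the fact that two balls carrying more than half of the mass must meet, comes from \cite{Li}. Determining the scale and the center by comparison with a trial state follows Guo and Seiringer \cite{GuS}, as does \cite{Ng1}; see also \cite{LNR}. Rescaling a minimizer by its own kinetic energy is familiar from that literature as well, for example \cite{GZZ}. Our contribution is to derive the compactness needed in both theorems from the two averaging arguments, Lemmas \ref{slide} and \ref{glue}.

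\medskip
Section \ref{sec2} contains the proofs of \eqref{local} and Theorem \ref{thm1}. Section \ref{sec3} contains the proof of Theorem \ref{thm2}, which does not use Lemmas \ref{recenter} and \ref{glue}.

\section{Existence of minimizers}\label{sec2}

We write $B_R$ for the ball of radius $R$ about the origin and $\wto$ for weak convergence in $L^{4/3}(\R^3)$. The potential always satisfies $(V_1)$--$(V_2)$.

We begin with elementary bounds on the terms of the energy. The derivative $j_m'=\sqrt{\eta^2+m^2}$ is increasing, so $j_m$ is convex. Since $\xi\mapsto\sqrt{\xi+m^2}$ is Lipschitz on $[0,\infty)$ and $t\mapsto t^{2/3}$ is subadditive, $j_m'(t+u)-j_m'(t)\le C_0u^{2/3}$ for some $C_0=C_0(m,q)$. Integration gives
\begin{equation}\label{j}
mt\le j_m(t)\le mt+C_0t^{5/3},\qquad j_m(t+u)\le j_m(t)+j_m(u)+C_0\,t\,u^{2/3}.
\end{equation}
Next let $r(t)=j_m(t)-K_{\rm cl}t^{4/3}$. As $\eta(t)=\frac43K_{\rm cl}t^{1/3}$, we have $r'=m^2/(\sqrt{\eta^2+m^2}+\eta)$, which lies between $m^2/(m+2\eta)$ and $m^2/(2\eta)$. Therefore
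\begin{equation}\label{r}
\frac{m^2t}{m+2\eta(t)}\le r(t)\le At^{2/3},\qquad\lim_{t\to\infty}\frac{r(t)}{t^{2/3}}=A:=\frac{9m^2}{16K_{\rm cl}}.
\end{equation}
Note that $\lambda_\infty^2=A\int Q^{2/3}$. The energy can now be written as
\begin{equation}\label{split}
\cE_\tau(\rho)=\tau\big(T(\rho)-D(\rho)\big)+(\tau_c-\tau)T(\rho)+W(\rho),\qquad W(\rho):=\int r(\rho)+\int V\rho .
\end{equation}
By \eqref{HLS}, the first term is non-negative when the mass is at most one.

Finally, $(V_1)$--$(V_2)$ imply that $V\one_{\{|V|>\delta\}}\in L^4$ for every $\delta>0$, and the rest of $V$ is bounded by $\delta$. For densities of mass at most one it follows that
\begin{equation}\label{pot}
\int|V|\rho\le1+C\,T(\rho)^{3/4},\qquad\text{and}\qquad\rho_n\wto\rho\ \Longrightarrow\ \int V\rho_n\to\int V\rho .
\end{equation}

The next two lemmas concern the gravitational energy alone.

\begin{lemma}[Sliding]\label{slide}
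Let $\rho$ be a density of mass at most one, let $L>0$, and let $\chi_\xi$ be the indicator function of the ball $\xi+B_L$. Then
\begin{equation}\label{cross}
\frac1{|B_L|}\int_{\R^3}D\big(\chi_\xi\rho,(1-\chi_\xi)\rho\big)\dd\xi\le\frac1L,
\end{equation}
and \eqref{local} holds.
\end{lemma}

\begin{proof}
A line parallel to $x-y$ meets $(x+B_L)\setminus(y+B_L)$ in a set of length at most $|x-y|$. Hence
\[
\frac1{|B_L|}\int\chi_\xi(x)\big(1-\chi_\xi(y)\big)\dd\xi=\frac{|(x+B_L)\setminus(y+B_L)|}{|B_L|}\le\frac{\pi L^2|x-y|}{|B_L|}\le\frac{|x-y|}L .
\]
Multiplying by $\rho(x)\rho(y)/(2|x-y|)$ and integrating gives \eqref{cross}.

Now apply \eqref{HLS} to $\chi_\xi\rho$:
\[
D(\chi_\xi\rho,\rho)\le M_L(\rho)^{2/3}\,\sigma_f\int\chi_\xi\rho^{4/3}+D\big(\chi_\xi\rho,(1-\chi_\xi)\rho\big).
\]
Integrate in $\xi$ and divide by $|B_L|$. Since $\int\chi_\xi(x)\dd\xi=|B_L|$ for all $x$, the result is \eqref{local}.
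\end{proof}

\begin{lemma}[Continuity of $D$]\label{cont}
If $\rho_n$ and $\rho$ are densities of mass one and $\rho_n\wto\rho$, then $D(\rho_n)\to D(\rho)$.
\end{lemma}

\begin{proof}
The probability measures $\rho_n\dd x$ converge to the probability measure $\rho\dd x$ against functions in $C_c(\R^3)$, hence against all bounded continuous functions. The same then holds for the product measures on $\R^6$ (see \cite[Theorem 2.8]{Bi}). This proves the claim with the kernel $\min\{|x-y|^{-1},N\}$ in place of $|x-y|^{-1}$. By Young's inequality, the truncation changes $D(\rho_n)$ by at most
\[
\big\||x|^{-1}\one_{B_{1/N}}\big\|_{2}\,\|\rho_n\|_{4/3}^2\le CN^{-1/2},
\]
and likewise for $D(\rho)$. Let $N\to\infty$.
\end{proof}

We now fix $0<\tau<\tau_c$. The following two lemmas show that mass far from the origin can be brought back with a definite gain of energy.

\begin{lemma}[Recentering]\label{recenter}
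For each $0<\beta\le1$ there are $R,\gamma>0$ with the following property. For every density $b$ with $\beta\le\int b\le1$, there is a density $\tilde b$ of the same mass such that
\[
\cE^\infty_\tau(\tilde b)\le\cE_\tau^\infty(b)\qquad\text{and}\qquad\int_{B_R}\tilde b\ge\gamma .
\]
\end{lemma}

\begin{proof}
Let $\nu=\int b$ and $u=\nu|B_{R_0}|^{-1}\one_{B_{R_0}}$. By \eqref{j},
\[
\cE_\tau^\infty(u)\le m\nu-c,\qquad c:=\frac{\tau\beta^2}{4R_0}-C_0|B_{R_0}|^{-2/3}.
\]
Fix $R_0=R_0(\beta)$ so large that $c>0$. If $\cE_\tau^\infty(b)\ge m\nu-c$, take $\tilde b=u$. Otherwise $\tau D(b)>c$ by \eqref{j}, and $(\tau_c-\tau)T(b)<m$ by \eqref{split}. Then \eqref{local} with $L=2\tau/c$ gives
\[
M_L(b)^{2/3}\ge\frac{c\,(\tau_c-\tau)}{2\tau m},
\]
and we take for $\tilde b$ a translate of $b$ with mass $M_L(b)$ in $B_L$. In both cases $R=\max\{R_0,L\}$ works, with $\gamma$ independent of $b$.
\end{proof}

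\begin{lemma}[Strict binding]\label{glue}
For all $R,\gamma>0$ there is $c>0$ such that
\[
E_\tau(1)\le\cE_\tau(a)+\cE_\tau^\infty(b)-c
\]
whenever $a,b$ are densities with $\int a+\int b=1$, $\int_{B_R}a\ge\gamma$ and $\int_{B_R}b\ge\gamma$.
\end{lemma}

\begin{proof}
For $y\in B_L$, use $a+b(\cdot-y)$ as a trial state. By \eqref{j} and $V\le0$,
\[
E_\tau(1)\le\cE_\tau(a)+\cE_\tau^\infty(b)-\frac{\tau\gamma^2}{L+2R}+C_0\int a(x)\,b(x-y)^{2/3}\dd x .
\]
Average over $y\in B_L$. By Jensen's inequality, the average of $b(x-y)^{2/3}$ is at most $|B_L|^{-2/3}$ for every $x$. So the claim holds with $c=\tau\gamma^2(L+2R)^{-1}-C_0|B_L|^{-2/3}$, which is positive for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (iii)]
By \eqref{split} and \eqref{pot}, $E_\tau(1)$ is finite and minimizing sequences are bounded in $L^{4/3}$. Take a minimizing sequence with $\rho_n\wto\rho$, and let $\alpha=\int\rho\in[0,1]$.

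\emph{We may assume $\alpha>0$.} If $\rho=0$, then $\int V\rho_n\to0$ by \eqref{pot}. The densities $\tilde\rho_n$ given by Lemma \ref{recenter} with $\beta=1$ then satisfy
\[
\cE_\tau(\tilde\rho_n)\le\cE^\infty_\tau(\tilde\rho_n)\le\cE^\infty_\tau(\rho_n)=E_\tau(1)+o(1).
\]
They form a minimizing sequence whose weak limit points are non-zero, and we use a subsequence of it instead.

\emph{No mass is lost.} Suppose $\alpha<1$, and put $\beta=(1-\alpha)/2$. For each fixed $L$ we have $\lim_n\int_{|x|>2L}\rho_n\ge2\beta$. After passing to a subsequence and relabeling, we may thus assume $\int_{|x|>2n}\rho_n\ge\beta$. Apply \eqref{cross} with $L=n$ and restrict the integral to $B_{n/2}$. This gives $\xi_n\in B_{n/2}$ such that
\[
a_n=\rho_n\one_{\xi_n+B_n},\qquad b_n=\rho_n-a_n\qquad\text{satisfy}\qquad D(a_n,b_n)\le\frac8n .
\]
Since $B_{n/2}\subset\xi_n+B_n\subset B_{2n}$, we have $a_n\wto\rho$, $b_n\wto0$ and $\int b_n\ge\beta$. In particular $\int Vb_n\to0$. As $a_nb_n=0$, we obtain
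\[
\cE_\tau(\rho_n)=\cE_\tau(a_n)+\cE_\tau^\infty(b_n)+o(1)\ge\cE_\tau(a_n)+\cE_\tau^\infty(\tilde b_n)+o(1),
\]
with $\tilde b_n$ from Lemma \ref{recenter}. Because $\rho\ne0$, there are fixed $R,\gamma>0$ such that both $a_n$ and $\tilde b_n$ have mass at least $\gamma$ in $B_R$ for large $n$. By Lemma \ref{glue}, the right side is at least $E_\tau(1)+c+o(1)$, a contradiction.

Hence $\alpha=1$. The gravitational and potential terms converge, by Lemma \ref{cont} and \eqref{pot}. The kinetic term is convex and, by Fatou's lemma, strongly lower semi-continuous, so it is weakly lower semi-continuous. Thus $\cE_\tau(\rho)\le E_\tau(1)$, and $\rho$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (i)--(ii)]
The density $\ell^3Q(\ell(x-y))$ has mass one and $T=D=\ell$. By \eqref{r} and \eqref{split}, for all $\tau,\ell>0$ and $y\in\R^3$,
\begin{equation}\label{trial}
E_\tau(1)\le(\tau_c-\tau)\ell+\frac{\lambda_\infty^2}{\ell}+\int V(y+x/\ell)\,Q(x)\dd x .
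\end{equation}
Let $\ell\to\infty$. If $\tau>\tau_c$, the right side tends to $-\infty$. If $\tau=\tau_c$, it tends to $V(y)$ at every $L^4$-Lebesgue point $y$ of $V$, because $Q\in L^{4/3}$ has compact support. Hence $E_{\tau_c}(1)\le\operatorname{ess\,inf}V$. Conversely, \eqref{split} shows that $\cE_{\tau_c}(\rho)\ge W(\rho)>\int V\rho\ge\operatorname{ess\,inf}V$ for every density of mass one. This proves (ii).
\end{proof}

\section{Blow-up behavior}\label{sec3}

Two lemmas precede the proof of Theorem \ref{thm2}. The first is the compactness of optimizing sequences for \eqref{HLS}.

\begin{lemma}[Compactness]\label{compact}
Let $w_n$ be densities with $\int w_n=T(w_n)=1$ and $D(w_n)\to1$. Then, after translations and along a subsequence, $w_n\to Q$ strongly in $L^1\cap L^{4/3}(\R^3)$.
\end{lemma}

\begin{proof}
By \eqref{local}, for every $L\ge3$,
\[
\liminf_{n\to\infty}M_L(w_n)\ge(1-1/L)^{3/2}>\frac12 .
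\]
Translate $w_n$ so that $B_3$ carries the mass $M_3(w_n)$, and pass to a subsequence with $w_n\wto w$. For fixed $L\ge3$ and large $n$, a ball of radius $L$ carrying the mass $M_L(w_n)$ must meet $B_3$, since each of the two carries more than half of the total. That ball therefore lies in $B_{3L}$, and so $\int_{B_{3L}}w\ge(1-1/L)^{3/2}$. Letting $L\to\infty$ gives $\int w=1$.

By Lemma \ref{cont} and \eqref{HLS},
\[
1=D(w)\le T(w)\le\liminf_{n\to\infty}T(w_n)=1 .
\]
So $w$ satisfies \eqref{Q}, and $w=Q$ after one more translation. Weak convergence and equality of the norms give strong convergence in $L^{4/3}$. Since the masses agree, we also have
\[
\|w_n-Q\|_1=2\int(Q-w_n)_+\le2\,|\operatorname{supp}Q|^{1/4}\,\|w_n-Q\|_{4/3}\to0 .\qedhere
\]
\end{proof}

The second lemma will locate the center of the collapse. For $0<a<\frac34$, splitting the kernel at $|x|=1$ and using H\"older's inequality gives
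\begin{equation}\label{conv}
\big\||\cdot|^{-a}\star g\big\|_\infty\le\|g\|_1+C_a\|g\|_{4/3}.
\end{equation}

\begin{lemma}[Potential of the profile]\label{U}
The function $U=|\cdot|^{-s}\star Q$ is continuous and tends to zero at infinity, and $U(y)<U(0)$ for all $y\ne0$.
\end{lemma}

\begin{proof}
Continuity follows from \eqref{conv} and the continuity of translations in $L^1\cap L^{4/3}$. The decay holds because $Q$ has compact support. Since $U$ is even,
\[
2\big(U(0)-U(y)\big)=\int\big(Q(x)-Q(x-y)\big)\big(|x|^{-s}-|x-y|^{-s}\big)\dd x .
\]
As $Q$ is radial and non-increasing, the integrand is non-negative, and it is positive where $Q(x)\ne Q(x-y)$. For $y\neq0$ that set has positive measure, because $Q$ is not periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We treat the two cases together by setting
\[
(p,\lambda,\kappa)=\begin{cases}(-1,\ \lambda_\infty,\ \lambda_\infty^2)&\text{in case (i)},\\ (s,\ \lambda_s,\ -zU(0))&\text{in case (ii)},\end{cases}
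\qquad f(t)=t+\kappa t^p\quad(t>0).
\]
In both cases $\tau_c-\tau_n=\epsilon_n^{1-p}$ and $p\kappa=-\lambda^{1-p}$. Thus $f'(t)=1-(\lambda/t)^{1-p}$, and $f$ has its unique minimum at $\lambda$, with $f(\lambda)=(1-1/p)\lambda$. Write $e_n=\cE_{\tau_n}(\rho_n)=E_{\tau_n}(1)$.

\medskip
\emph{Step 1. Upper bound.} Take $\ell=\lambda/\epsilon_n$ in \eqref{trial}. In case (ii), take $y\in\cZ$ and use $V(x)\le-z|x-y|^{-s}$. This gives
\begin{equation}\label{upper}
\epsilon_n^pe_n\le f(\lambda)+o(1).
\end{equation}
In particular $\limsup e_n\le0$ in case (i), and $e_n\to-\infty$ in case (ii).

\medskip
\emph{Step 2. The profile.} For centers $y_n$ to be chosen, put
\[
\ell_n=T(\rho_n),\qquad w_n(x)=\ell_n^{-3}\rho_n(y_n+x/\ell_n).
\]
Then $\int w_n=T(w_n)=1$, and \eqref{split} reads
\begin{equation}\label{en}
e_n=\tau_n\ell_n\big(1-D(w_n)\big)+\epsilon_n^{1-p}\ell_n+W(\rho_n).
\end{equation}
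The first two terms on the right are non-negative, so $W(\rho_n)\le e_n$. In case (i), \eqref{r} and Jensen's inequality for the measure $\rho_n\dd x$ give
\[
W(\rho_n)\ge\int\frac{m^2\rho_n}{m+2\eta(\rho_n)}\ge\frac{m^2}{m+\frac83\tau_c\ell_n}.
\]
In case (ii), with $\xi_{n,i}=\ell_n(x_i-y_n)$, a change of variables and \eqref{conv} give
\begin{equation}\label{Wii}
W(\rho_n)\ge\int V\rho_n=-\sum_{i=1}^Mz_i\,\ell_n^{s_i}\,\big(|\cdot|^{-s_i}\star w_n\big)(\xi_{n,i})\ge-C(1+\ell_n^s).
\end{equation}
Comparing with Step 1, we find $\ell_n\to\infty$ in both cases. The same bounds show that $e_n-W(\rho_n)\le o(\ell_n)$, so \eqref{en} yields $D(w_n)\to1$. By Lemma \ref{compact} we can choose the $y_n$ so that, along a subsequence,
\[
w_n\to Q\quad\text{in }L^1\cap L^{4/3}(\R^3)\text{ and almost everywhere}.
\]

\medskip
\emph{Step 3. Lower bound on $W$.} We claim that $\kappa_n:=\ell_n^{-p}W(\rho_n)$ satisfies $\liminf\kappa_n\ge\kappa$. In case (i), this follows from the limit in \eqref{r} and Fatou's lemma on the set $\{Q>0\}$:
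\[
\kappa_n=\int\ell_n^{-2}\,r(\ell_n^3w_n),\qquad\text{so}\qquad\liminf_{n\to\infty}\kappa_n\ge A\int Q^{2/3}=\kappa .
\]
In case (ii), \eqref{conv} and \eqref{Wii} give
\[
\kappa_n\ge-\sum_{i:\,s_i=s}z_iU(\xi_{n,i})+o(1).
\]
Among the indices in this sum, let $k$ be one for which $|\xi_{n,k}|$ is smallest. Along a subsequence, $k$ does not depend on $n$. Every other index $i$ in the sum has $2|\xi_{n,i}|\ge\ell_n|x_i-x_k|\to\infty$. Hence, by Lemma \ref{U},
\begin{equation}\label{center}
\kappa_n\ge-z_kU(\xi_{n,k})+o(1)\ge-zU(0)+o(1)=\kappa+o(1).
\end{equation}

\medskip
\emph{Step 4. The scale and the center.} Let $t_n=\epsilon_n\ell_n$. Dropping the first term on the right of \eqref{en} and using \eqref{upper}, we get
\begin{equation}\label{scalar}
t_n+\kappa_nt_n^p\le\epsilon_n^pe_n\le f(\lambda)+o(1).
\end{equation}
This keeps $t_n$ in a compact subset of $(0,\infty)$. Indeed, for large $n$ the left side is at least $t_n+\kappa/(2t_n)$ in case (i). In case (ii) it is at least $t_n-Ct_n^s$, while $f(\lambda)<0$.

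The left side of \eqref{scalar} equals $f(t_n)+(\kappa_n-\kappa)t_n^p$. Since $f(t_n)\ge f(\lambda)$ and $\liminf\kappa_n\ge\kappa$, we conclude that
\[
t_n\to\lambda,\qquad\kappa_n\to\kappa,\qquad\epsilon_n^pe_n\to f(\lambda).
\]
In case (ii), \eqref{center} now forces $z_kU(\xi_{n,k})\to zU(0)$. By Lemma \ref{U}, this means that $z_k=z$, so $x_k\in\cZ$, and that $\xi_{n,k}\to0$. Finally,
\[
\epsilon_n^3\rho_n(\epsilon_nx+y_n)=t_n^3w_n(t_nx),\qquad\epsilon_n^3\rho_n(\epsilon_nx+x_k)=t_n^3w_n(t_nx+\xi_{n,k}).
\]
Dilations and translations act continuously on $L^1\cap L^{4/3}$. So the first function in case (i), and the second in case (ii), converge there to $\lambda^3Q(\lambda x)$.

The argument applies to every subsequence of $\{\tau_n\}$. Therefore $\epsilon_n^pe_n\to f(\lambda)$ along the whole sequence, which is \eqref{asymp}. For the same reason, the whole sequence converges in case (ii) when $\cZ$ is a single point. In case (i), the infimum over $y\in\R^3$ of the distance from $\epsilon_n^3\rho_n(\epsilon_nx+y)$ to $\lambda^3Q(\lambda x)$ tends to zero along the whole sequence, and we choose $y_n$ to attain it within $1/n$.
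\end{proof}

\begin{remark}
Minimality of $\rho_n$ entered only through \eqref{upper}. The convergence statements of Theorem \ref{thm2} therefore hold for all densities $\rho_n$ of mass one with $\cE_{\tau_n}(\rho_n)/E_{\tau_n}(1)\to1$. For $V\equiv0$, this extension is stated along subsequences in \cite[Section 2]{Ng2}.
\end{remark}

\end{document}
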